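\documentclass[preprint,3p]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{frontmatter}

\title{Exponential ergodicity of spinning Brownian motion}
\author{Claude}
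\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinning Brownian motion is a reflected diffusion $X$ in a bounded domain $D$ whose direction of reflection depends on a spin $S$, driven by the boundary local time. Duarte proved that $(X,S)$ has a unique stationary distribution when the diffusion matrix is the identity and the boundary forcing satisfies a positive spanning condition. We remove both hypotheses.

For every choice of coefficients, we show that the stationary distribution is unique and equivalent to Lebesgue measure on $D\times H$, where $H$ is an explicit convex set. Convergence in total variation is exponentially fast if the initial spin lies in the affine hull of $H$. For other initial spins it fails, but weak convergence holds. We also bound the density from below when the diffusion matrix is $C^{1,1}$, show that it can be locally unbounded, and prove that it has product form only if $H$ is a point.
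\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

Fix a bounded $C^2$ domain $D\subseteq\RR^n$ with interior unit normal $\vec n$, and an $n$-dimensional Brownian motion $B$. \textbf{Spinning Brownian motion (SBM)}, introduced by Duarte \cite{Du15}, is the process $Z=(X,S)$ in $\oD\times\RR^p$ governed by
\begin{align}
\label{eq:sbm}
\left\{
\begin{array}{rl}
dX_t &= \sigma(X_t)dB_t + \vec{\gamma}(X_t,S_t)dL_t, \\
dS_t &= [\vec{g}(X_t)-\alpha(X_t)S_t]dL_t.
\end{array}
\right.
\end{align}
The local time $L$ is continuous and nondecreasing, starts at zero, and grows only when $X\in\partial D$. We keep the hypotheses under which the process was defined:
\begin{itemize}
\item the $n\times n$ matrix $\sigma$ is Lipschitz on $\oD$, and $\xi^T\sigma(x)\xi\ge c|\xi|^2$ for some $c>0$;
\item $\vec\gamma=\vec n+\vec\tau$, where $\vec\tau$ is Lipschitz on $\partial D\times\RR^p$ and tangent to $\partial D$;
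\item $\vec g:\partial D\to\RR^p$ and $\alpha:\partial D\to\RR$ are Lipschitz, and $\alpha\ge\alpha_0>0$.
\end{itemize}

One may think of $X$ as the position of a diffusing ball that exchanges angular momentum with the wall. Contact at $x\in\partial D$ pulls the spin towards $\vec q(x)=\vec g(x)/\alpha(x)$, and the spin in turn deflects the ball. Between contacts the spin is frozen. The process is therefore degenerate, and in general it is not strong Feller.

The main result of \cite{Du15} (Corollary 2.11 there) is that the stationary distribution is unique, provided that $\sigma=I_n$ and
\begin{description}
\item[A1] the vectors $\vec g(x_1),\ldots,\vec g(x_{p+1})$ positively span $\RR^p$, for some $x_1,\ldots,x_{p+1}\in\partial D$.
\end{description}
That paper also shows that the stationary distribution is carried by $\oD\times H$, where $H$ is the convex hull of $\vec q(\partial D)$, and that it dominates a multiple of Lebesgue measure on some open set. It does not prove absolute continuity or a rate of convergence. The earlier preprint \cite{Du12} treats $\alpha\equiv1$, announces that the convex hull gives the support, and contains simulations. We know of no later improvement of these results.

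Condition \textbf{A1} forces the origin to be an interior point of $H$, and it asks for more than that. For instance, it fails when $p=2$ and $\vec g$ takes its values on the coordinate axes, as in one of the simulations in \cite{Du12}.

We prove that no condition at all is needed. Let $A$ be the affine hull of $H$. Theorem \ref{th:main} states that every SBM has a unique stationary distribution $\pi$, that $\pi$ is equivalent to Lebesgue measure on $D\times H$, and that
\[
\|\PP_{x,s}(Z_t\in\cdot)-\pi\|\le C\,(1+\dist(s,H))\,e^{-ct},\qquad x\in\oD,\ s\in A,
\]
in total variation. If $H$ has an interior point in $\RR^p$, and in particular under \textbf{A1}, this covers every starting point. The restriction to $A$ is necessary: for $s\notin A$ the left side equals one at all times. In that case we prove weak convergence, without a rate.

When $\sigma\sigma^T$ is of class $C^{1,1}$, Theorem \ref{th:lower} adds a pointwise lower bound over any compact subset of the relative interior of $H$. It extends Theorem 2.10 of \cite{Du15}. We do not know whether the extra smoothness is needed for this bound. There is no matching upper bound, even for smooth coefficients (Proposition \ref{pr:unbounded}). Finally, Proposition \ref{pr:product} confirms the expectation, expressed in \cite{Du15}, that smoothness is not needed to rule out a product form.

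Our starting point is an idea of Bass, Burdzy, Chen and Hairer \cite{BBCH}, also used in \cite{Du15}: the local times collected during visits to several boundary points act as free parameters for the spin. Switching times play the same role for randomly switched flows \cite{BH,BLMZ}, where the inverse function theorem then gives a density. That theorem is not available here. Each visit depends on the spin left by the previous ones, through the singular term $\vec\tau\,dL$, and this dependence is only Lipschitz in the mean. We use Brouwer's fixed point theorem and the area formula instead. They show that the spin charges every set that fills half of a small parallelepiped. This weak conclusion is enough for Dobrushin's contraction argument and, through Lebesgue's density theorem, for positivity of the density. Absolute continuity comes from a separate second moment estimate.

\subsection{Notation}

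The set $H$ is compact. We write $d=\dim A$, $H^\circ$ for the interior of $H$ relative to $A$, and
\[
H_r=\{s\in\RR^p:\dist(s,H)\le r\},\qquad H^*=A\cap H_1 .
\]
Lebesgue measure on $\RR^n\times A$ is denoted by $m$. If $d=0$, its second factor is a unit mass. We put $a=\sigma\sigma^T$. The transition function of $Z$ is $P_t$, and $\|\mu-\mu'\|=\sup_\E|\mu(\E)-\mu'(\E)|$. The norm of $L^k(\PP)$ is $\|\cdot\|_k$. Sets and functions are Borel, and the positive constants $c,C$ may change from line to line.

We fix $\rho\in C^2(\RR^n)$ that is positive in $D$, negative outside $\oD$, constant outside a compact set, and equal to the signed distance near $\partial D$. Thus $\vec\gamma\cdot\nabla\rho=1$ on $\partial D$. Finally,
\[
\zeta=\inf\{t\ge0:X_t\in\partial D\},\qquad T_\ell=\inf\{t\ge0:L_t\ge\ell\}.
\]

\subsection{Outline}

Section \ref{se:main} develops the tools and proves the main theorem, assuming two propositions. These two propositions and the pointwise lower bound are proved in Section \ref{se:proofs}. Section \ref{se:examples} contains the example of an unbounded density and the result on product forms.

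\section{Main results}
\label{se:main}

\subsection{Existence, and a model near the boundary}

We begin with the representation of the spin from Lemma 2.3 of \cite{Du15}.

\begin{lemma}
\label{le:spin}
Let $Z$ solve \eqref{eq:sbm} and put $\lambda_t=\exp(-\int_0^t\alpha(X_u)dL_u)$. Then
\[
\dist(S_t,H)\le\lambda_t\dist(S_0,H),\qquad \dist(S_t,A)=\lambda_t\dist(S_0,A).
\]
\end{lemma}
\begin{proof}
We have $d(\lambda_t^{-1}S_t)=\vec q(X_t)\,d(\lambda_t^{-1})$. Hence $S_t$ is a convex combination of $S_0$, with weight $\lambda_t$, and a point of $H$.
\end{proof}

It is convenient to work with the more general equation
\begin{align}
\label{eq:gen}
\left\{
\begin{array}{rl}
dX_t &= \sigma(X_t)dB_t+\vec\beta(X_t)dt + \vec{\gamma}(X_t,S_t)dL_t, \\
dS_t &= \vec b(X_t,S_t)dL_t,
\end{array}
\right.
\end{align}
in which $S_t\in\RR^k$, and $\vec\beta$, $\vec\tau$, $\vec b$ are bounded and Lipschitz. By Lemma \ref{le:spin}, the sets $\oD\times H_r$ and $\oD\times H^*$ are invariant for SBM. After cutting off the coefficients for large spins, SBM on $\oD\times H_r$ is of the form \eqref{eq:gen} with $k=p$. Identifying $A$ with $\RR^d$, SBM on $\oD\times H^*$ is of that form with $k=d$. In both cases $\vec\beta=0$, and $\vec b(x,s)=\alpha(x)(\vec q(x)-s)$ on the invariant set.

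Let $\L=\frac12\sum a_{ij}\partial_i\partial_j+\vec\beta\cdot\nabla$ and $w=\nabla\rho\cdot a\nabla\rho$. Choose $N$ large and then $h\in(0,1/(2N))$ small, so that $h<\max\rho$ and, on $\{0\le\rho\le h\}$, the function $\rho$ is the distance to $\partial D$ and $Nw\ge1+2|\L\rho|$. The functions $u_\pm=\rho\pm N\rho^2$ then satisfy
\begin{align}
\label{eq:upm}
\L u_+\ge1,\qquad \L u_-\le-1,\qquad \rho/2\le u_\pm\le2\rho\qquad\text{on }\{0\le\rho\le h\},
\end{align}
and $\vec\gamma\cdot\nabla u_\pm=1$ on $\partial D$.

We next describe the process near a point $x_*\in\partial D$, following Watanabe's construction in a half-space \cite[Section IV.7]{IW}. Let $\Pi$ be the orthogonal projection onto the tangent space at $x_*$, identified with $\RR^{n-1}$, and let $\Phi(x)=(\Pi(x-x_*),\rho(x))$. For small $r_*\in(0,h)$, this is a $C^2$ diffeomorphism from a neighborhood of $x_*$ onto a neighborhood of $[-r_*,r_*]^n$. The preimage $U\subseteq\oD$ of the box $(-r_*,r_*)^{n-1}\times[0,r_*)$ will be called a \emph{chart}.

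The matrix $w^{-1}D\Phi\,a\,D\Phi^T$ is Lipschitz and uniformly positive definite on $U$, and its last diagonal entry is $1$. Factor it as $\tilde\sigma\tilde\sigma^T$, where $\tilde\sigma$ is upper triangular with positive diagonal. Then $\tilde\sigma$ is Lipschitz and its last row is $(0,\ldots,0,1)$. Let $\Sigma$ consist of the other rows, and let $\Gamma=\Pi\vec\gamma$. Express $\Sigma$, $\Gamma$ and $\vec b$ in the coordinates $(\xi,R)=\Phi(x)$, and extend them by composing with the nearest point projection onto the closed box. The \emph{model at $x_*$} is the system
\begin{align}
\label{eq:model}
dR=dW^n+d\Lambda,\qquad d\xi=\Sigma(\xi,R)dW+\Gamma(\xi,S)d\Lambda,\qquad dS=\vec b(\xi,S)d\Lambda,
\end{align}
where $W$ is a Brownian motion in $\RR^n$ and $\Lambda_t=\sup_{u\le t}(R_0+W^n_u)^-$.

The advantage of the model is that the reflected Brownian motion $R$ and its local time $\Lambda$ do not depend on $Y=(\xi,S)$. The equation for $Y$ has Lipschitz coefficients. It has a unique strong solution, which we take jointly measurable in the initial value \cite[Chapter V]{Pr}.

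\begin{lemma}
\label{le:chart}
\begin{enumerate}[(a)]
\item Let $Z$ be a weak solution of \eqref{eq:gen} started in $U\times\RR^k$. Run it on the clock $\int_0^tw(X_u)du$, and stop it when $X$ leaves $U$. The law of $(\Phi(X),S,L)$ is then determined by the starting point. On bounded time intervals it is equivalent to the law of $(\xi,R,S,\Lambda)$, stopped on leaving the box. For every functional $0\le F\le1$ of the stopped path on $[0,1]$,
\begin{align}
\label{eq:girsanov}
(\EE^{\mathrm{model}}F)^2\le C\,\EE F .
\end{align}
\item Let $Y,Y'$ solve \eqref{eq:model} with the same $W$ and $R_0$, and with different initial values. For each $\kappa\in\RR$ there is $C_\kappa \ge 0$ such that $e^{-C_\kappa(t+\Lambda_t)}|Y_t-Y'_t|^\kappa$ is a supermartingale.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By It\^o's formula and Skorokhod's lemma, the time-changed process solves \eqref{eq:model} with the additional bounded drift $w^{-1}\L\Phi$ in the coordinates $(\xi,R)$. Since $\tilde\sigma^{-1}$ is bounded, Girsanov's theorem removes this drift. The density is a positive functional of the path, and its second moment on $[0,1]$ is bounded by a constant. The first two claims follow from uniqueness for \eqref{eq:model}, and \eqref{eq:girsanov} follows from the Cauchy--Schwarz inequality.

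(b) The coefficients of $dW$ and $d\Lambda$ in $d(Y-Y')$ are bounded by $C|Y-Y'|$. By It\^o's formula, the process in the statement is a nonnegative local supermartingale until $Y$ and $Y'$ meet. Taking $\kappa<0$ shows that they never meet.
\end{proof}

Existence and uniqueness for SBM are treated in \cite[Theorems 2.1 and 2.2]{Du15}. We only use weak solutions, but we need them for \eqref{eq:gen}, together with an approximation result.

\begin{proposition}
\label{pr:exist}
Equation \eqref{eq:gen} has a weak solution from every starting point. The law of $(Z,L)$ is unique, and $Z$ is strong Markov.

Moreover, let $(Z^j,L^j)$ solve an equation of the same form in $\{\rho_j>0\}$, with an additional term $\e_jdB'_t$ in the spin equation, where $B'$ is an independent Brownian motion. Suppose that $\rho_j\to\rho$ in $C^2$, that $\e_j\to0$, that the starting points converge, and that the coefficients, extended to the whole space, converge uniformly. Then $(Z^j,L^j)$ converges in law to $(Z,L)$. In particular, $Z$ is Feller.
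\end{proposition}
\begin{proof}
Cover $\oD$ by $D$ and finitely many charts. Lemma \ref{le:chart}(a), or It\^o's theorem in the case of $D$, determines the law up to the exit time from each of these sets. Restarting at successive exit times gives uniqueness in law, and the strong Markov property follows as usual.

The process $\rho_j(X^j)\ge0$ is the sum of an It\^o process with uniformly bounded coefficients and of $\int|\nabla\rho_j(X^j)|dL^j$, which grows only when $\rho_j(X^j)=0$. By Skorokhod's lemma the processes $L^j$ are tight, and hence so are $(Z^j,L^j)$. Since $L^j$ is monotone, the integrals against $dL^j$ converge along any convergent subsequence. Every limit therefore satisfies the spin equation and $\int\rho(X)dL=0$, and makes $X-\int\vec\beta\,dt-\int\vec\gamma\,dL$ a martingale with bracket $\int a(X)dt$. So every limit solves \eqref{eq:gen}. This proves convergence. It also proves existence, because approximating equations with smooth data and $\e_j>0$ have solutions \cite{SV}.
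\end{proof}

\subsection{Excursions away from the boundary}

In this subsection $Z$ solves \eqref{eq:gen}. Before time $\zeta$ the spin is constant and $X$ is an elliptic diffusion, about which we use two classical facts.
\begin{description}
\item[F1] The diffusion killed at $\zeta$ has a transition density $p^D_t(x,x')$. It is bounded below by a positive constant on $[t_1,t_2]\times K\times K$, for $0<t_1<t_2$ and compact $K\subseteq D$. See \cite{Ar}; $\L$ is a divergence form operator plus a bounded drift.
\item[F2] We have $\sup_x\EE_x\zeta<\infty$. For $x\in D$, the law of $X_\zeta$ charges every nonempty open subset of $\partial D$, by the support theorem \cite[Chapter I]{Ba}.
\end{description}
Let $\C=\{\rho\ge h\}$, a compact subset of $D$, and let $\theta=\inf\{t\ge0:X_t\in\C\}$.

\begin{lemma}
\label{le:collar}
Let $z=(x,s)$ and $\ell>0$.
\begin{enumerate}[(a)]
\item $\EE_z\theta\le2h$ and $\PP_z(L_\theta\le\ell)\ge\ell/(\ell+2h)$.
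\item If $x\in\partial D$ and $f\ge0$, then $\EE_z\int_0^\theta f(S_t)dL_t\le2h\,\EE_zf(S_\theta)$.
\item If $x\in\partial D$, then $\EE_z(T_\ell\wedge\theta)\le\ell$ and $\PP_z(\theta\le T_\ell)\le2\ell/h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\rho(x)\le h$. By It\^o's formula and \eqref{eq:upm}, $\EE_z(T+L_T)\le\EE_zu_+(X_T)$ for stopping times $T\le\theta$. Taking $T=\theta$ bounds $\EE_z\theta$. Taking $T=\theta\wedge T_\ell$, and using $X_{T_\ell}\in\partial D$, gives $\ell\,\PP_z(T_\ell\le\theta)\le2h\,\PP_z(\theta<T_\ell)$. This proves (a).

Let $f\ge0$ be of class $C^1_b$. Since $u_+(X)\,dL=0$, we have $d[f(S)u_+(X)]=f(S)\,du_+(X)$. Integrating up to $\theta$ gives (b) for such $f$. Both sides of (b) are finite measures in $f$, so the general case follows.

Finally, $\EE_z[u_-(X_T)+T]\le\EE_zL_T\le\ell$ for $T=T_\ell\wedge\theta$. This proves (c).
\end{proof}

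Part (b) replaces the exit system used in \cite{Du15}. Let $\omega$ be the law of $X_\zeta$ when $X_0$ is uniform on $\C$. By \textbf{F2} it has full support in $\partial D$. Define a finite kernel on the spin space by
\[
\K f(s)=\int_{\partial D}\omega(dx)\;\EE_{x,s}\int_0^\theta f(S_t)\,dL_t .
\]
The next lemma turns lower bounds for powers of $\K$ into lower bounds for $P_t$.

\begin{lemma}
\label{le:transfer}
Fix a closed ball $O\subseteq D$, an integer $i\ge0$ and $\e>0$. There are $t_0,c>0$ with the following property. Given $\E\subseteq\oD\times\RR^k$, let $f_\E(s)$ be the proportion of the volume of $O$ occupied by $\{x\in O:(x,s)\in\E\}$. If $\EE_z[\K^if_\E(S_\theta)]\ge\e$, then $P_{t_0}(z,\E)\ge c$.
\end{lemma}
\begin{proof}
Let $\theta_0=\theta$, and let $\theta_{j+1}$ be the first return to $\C$ after the first visit to $\partial D$ that follows $\theta_j$. By \textbf{F1} and the Markov property at time $1$, we have $\PP_x(X_\zeta\in\cdot)\ge c\,\omega$ for all $x\in\C$. Lemma \ref{le:collar}(b) then gives $\EE_{x,s}f(S_{\theta_1})\ge c\,\K f(s)$ for $x\in\C$ and $f\ge0$. Iterating, we get $\EE_zf_\E(S_{\theta_i})\ge c^i\e=:2\e'$.

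By \textbf{F2} and Lemma \ref{le:collar}(a), $\sup_z\EE_z\theta_i<\infty$. Choose $t_0>1$ with $\sup_z\PP_z(\theta_i>t_0-1)\le\e'$. Keeping only the paths that avoid $\partial D$ during $[\theta_i,t_0]$, and using \textbf{F1} on $[1,t_0]\times(\C\cup O)^2$, we obtain
\[
P_{t_0}(z,\E)\ge c\,\EE_z[f_\E(S_{\theta_i});\,\theta_i\le t_0-1]\ge c\,\e'.\qedhere
\]
\end{proof}

\subsection{The stationary distribution}

The proof of the main theorem rests on two propositions about \eqref{eq:gen}. The first says that $k$ visits to the boundary spread the spin in $k$ directions.

\begin{proposition}
\label{pr:spread}
Let $k\ge1$, $y\in\RR^k$ and $x_1,\ldots,x_k\in\partial D$. Suppose that the vectors $v_j=\vec b(x_j,y)$ are linearly independent, and put
\[
Q_\delta=\Big\{y+\sum_{j=1}^k\ell_jv_j:\ 0\le\ell_j\le\delta\Big\}.
\]
For every sufficiently small $\delta>0$ there is $c_\delta>0$ such that $\K^kf(s)\ge c_\delta$ whenever $|s-y|\le\delta^2$ and $f:\RR^k\to[0,1]$ has mean at least $1/2$ on $Q_\delta$.
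\end{proposition}
\begin{proof} See Section \ref{se:spread}. \end{proof}

The second says that the dynamics does not create singular mass.

\begin{proposition}
\label{pr:null}
If $\N\subseteq\oD\times\RR^k$ is Lebesgue null, then $\int_0^\infty P_t(z,\N)\,dt=0$ for Lebesgue almost every $z$.
\end{proposition}
\begin{proof} See Section \ref{se:null}. \end{proof}

We now return to SBM on $\oD\times H^*$, with $k=d$. Convexity alone, without \textbf{A1}, allows us to steer the spin close to any point of $H$.

\begin{lemma}
\label{le:access}
For $y\in H$ and $\e>0$, there are $i\ge1$ and $c>0$ such that $\K^i(s,\{s':|s'-y|\le\e\})\ge c$ for all $s\in H^*$.
\end{lemma}
\begin{proof}
Since $y$ is in the convex hull of $\vec q(\partial D)$, for each $s$ there is $x_s\in\partial D$ with $(\vec q(x_s)-y)\cdot(s-y)\le0$. Thus
\[
\vec b(x_s,s)\cdot(s-y)\le-\alpha_0|s-y|^2 .
\]
By uniform continuity there is $r>0$ such that $\vec b(x,s')\cdot(s'-y)\le-\alpha_0\e^2/8$ whenever $s,s'\in H^*$, $|s-y|\ge\e/2$, $|x-x_s|\le2r$ and $|s'-s|\le r$.

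By Lemma \ref{le:collar}(c) and Doob's inequality, $\EE_z\sup_{t\le T_\ell\wedge\theta}|X_t-X_0|\le C(\sqrt\ell+\ell)$ for starting points on the boundary. We can therefore fix $\ell>0$ such that $\ell\|\vec b\|_\infty\le r\wedge(\e/2)$ and the event
\[
\Big\{T_\ell<\theta,\ \sup_{t\le T_\ell}|X_t-X_0|\le r\Big\}
\]
has probability at least $1/2$ from every such point.

Start from $(x,s)$ with $x\in\partial D\cap B(x_s,r)$, and consider, on this event, the times at which $L_t\in[\ell/2,\ell]$. If $|s-y|<\e/2$, then $|S_t-y|\le\e$ at these times. Otherwise $|S_t-y|^2\le|s-y|^2-\e_1$, where $\e_1=\alpha_0\e^2\ell/8$. Full support and compactness give $\inf_{x\in\partial D}\omega(B(x,r))>0$. Hence, uniformly in $s\in H^*$, the measure $\K(s,\cdot)$ gives mass at least $c$ to
\[
\{s'\in H^*:\ |s'-y|^2\le\max(\e^2,\,|s-y|^2-\e_1)\}.
\]
Since $H^*$ is bounded, a fixed number of iterations proves the lemma.
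\end{proof}

\begin{theorem}
\label{th:main}
Let $Z$ be spinning Brownian motion, with any coefficients satisfying the hypotheses listed after \eqref{eq:sbm}.
\begin{enumerate}[(a)]
\item $Z$ has exactly one stationary distribution $\pi$. It is equivalent to the restriction of $m$ to $D\times H$. In particular, its support is $\oD\times H$.
\item There are $C,c>0$ such that, for all $t\ge0$ and $z=(x,s)\in\oD\times A$,
\[
\|P_t(z,\cdot)-\pi\|\le C\,(1+\dist(s,H))\,e^{-ct}.
\]
\item For every $z=(x,s)\in\oD\times\RR^p$, we have $P_t(z,\cdot)\to\pi$ weakly as $t\to\infty$. If $s\notin A$, then $\|P_t(z,\cdot)-\pi\|=1$ for all $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: large sets are charged.} Fix $y\in H$. The vectors $\vec b(x,y)=\alpha(x)(\vec q(x)-y)$, $x\in\partial D$, span $A-y$. Choose a basis among them and form $Q_\delta$ as in Proposition \ref{pr:spread}. If $d=0$, put $Q_\delta=\{y\}$. We claim that for all small $\delta$ and every closed ball $O\subseteq D$, there are $t_0,c_0>0$ such that
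\begin{align}
\label{eq:half}
m\big(\E\cap(O\times Q_\delta)\big)\ge\tfrac12m(O\times Q_\delta)\quad\Longrightarrow\quad\inf_{z\in\oD\times H^*}P_{t_0}(z,\E)\ge c_0 .
\end{align}
Indeed, $f_\E$ has mean at least $1/2$ on $Q_\delta$. Lemma \ref{le:access} with $\e=\delta^2$ and Proposition \ref{pr:spread} give $\K^{i+d}f_\E\ge c$ on $H^*$, with $i$ and $c$ independent of $\E$. Lemma \ref{le:transfer} now yields \eqref{eq:half}. If $d=0$, that lemma applies directly with $i=0$.

\emph{Step 2: contraction.} Fix one choice of $y,\delta,O$. For any $\E$, either $\E$ or its complement satisfies the hypothesis of \eqref{eq:half}. In both cases
\[
|P_{t_0}(z,\E)-P_{t_0}(z',\E)|\le1-c_0,\qquad z,z'\in\oD\times H^*.
\]
This is Dobrushin's condition: $P_{t_0}$ is a strict contraction, in total variation, of the probability measures on $\oD\times H^*$. Let $\pi$ be its unique fixed point. Each $\pi P_t$ is also a fixed point, so $\pi$ is stationary, and
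\begin{align}
\label{eq:dob}
\sup_{z\in\oD\times H^*}\|P_t(z,\cdot)-\pi\|\le(1-c_0)^{\lfloor t/t_0\rfloor}.
\end{align}
Since $\oD\times H$ is invariant, it carries $\pi$.

\emph{Step 3: equivalence.} Let $\E\subseteq D\times H$ have positive $m$-measure, and let $(x,y)\in\E$ be a density point. Form $Q_\delta$ at this $y$, and put $O=\overline{B(x,\delta)}$. The set $O\times Q_\delta$ lies within distance $C\delta$ of $(x,y)$ and has measure at least $c\delta^{n+d}$. So the hypothesis of \eqref{eq:half} holds for small $\delta$, and $\pi(\E)=\pi P_{t_0}(\E)>0$.

Conversely, let $m(\N)=0$. Since $m(D\times H)>0$, Proposition \ref{pr:null} provides $z\in D\times H$ such that $P_t(z,\N)=0$ for almost every $t$. By \eqref{eq:dob}, $\pi(\N)=0$.

\emph{Step 4: arbitrary initial spins.} The bounds in \textbf{F2} and Lemma \ref{le:collar}(c) do not involve $\vec\tau$ or $\vec b$. They provide $t_1,\ell>0$ such that $\PP_z(L_{t_1}\ge\ell)\ge1/4$ for all $z\in\oD\times\RR^p$. The Markov property gives $\EE_ze^{-\alpha_0L_t}\le Ce^{-ct}$, and by Lemma \ref{le:spin},
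\begin{align}
\label{eq:attract}
\EE_z\dist(S_t,H)\le Ce^{-ct}\dist(s,H).
\end{align}
If $s\in A$, it follows that $\PP_z(S_{t/2}\notin H^*)\le Ce^{-ct/2}\dist(s,H)$. Together with \eqref{eq:dob} and the Markov property at $t/2$, this proves (b). If $s\notin A$, then $S_t\notin A$ for all $t$ by Lemma \ref{le:spin}, so $P_t(z,\cdot)$ and $\pi$ are mutually singular.

Let $f$ be bounded and continuous, and let $\e>0$. By \eqref{eq:dob}, there is $u$ such that $|P_uf-\pi(f)|<\e$ on $\oD\times H$. By the Feller property, the same holds on $\oD\times H_r$ for some $r>0$. Then \eqref{eq:attract} gives $\limsup_{t\to\infty}|P_{t+u}f(z)-\pi(f)|\le\e$ for every $z$, which completes (c). Finally, any stationary distribution $\pi'$ satisfies $\pi'(f)=\pi'(P_tf)\to\pi(f)$, so $\pi'=\pi$.
\end{proof}

\begin{remark}
The convergence in (b) is never faster than exponential when $d\ge1$. The spin is constant before $\zeta$, so (a) and \textbf{F1} give $\|P_t(z,\cdot)-\pi\|\ge\PP_x(\zeta>t)\ge c(x)e^{-Ct}$ for $x\in D$.
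\end{remark}

With one more derivative on the diffusion matrix, the positivity in (a) becomes a pointwise bound. The case $\sigma=I_n$ is included.

\begin{theorem}
\label{th:lower}
Suppose that $a\in C^{1,1}(\oD)$, and let $K\subseteq H^\circ$ be compact. There are $t_1,c>0$ such that
\[
P_t(z,\E)\ge c\,m\big(\E\cap(D\times K)\big)
\]
for all $t\ge t_1$, $z\in\oD\times H^*$ and $\E$. In particular, the density of $\pi$ is at least $c$ almost everywhere on $D\times K$.
\end{theorem}
\begin{proof} See Section \ref{se:lower}. \end{proof}

\section{Proofs}
\label{se:proofs}

\subsection{Proof of Proposition \ref{pr:spread}}
\label{se:spread}

Throughout, $\delta$ is small and $\eta=\delta^{1/5}$. Constants written $C$ do not depend on $\delta$, $s$ or $f$. Constants written $c_\delta$ may also depend on $\delta$.

\emph{Step 1: one visit.} For $j=1,\ldots,k$, consider the model \eqref{eq:model} at $x_j$. Start it with $R_0=0$, and let $(\xi_0,0)$ be the image under $\Phi$ of a point whose law is $\omega$ conditioned on $B(x_j,\delta)$. Thus $|\xi_0|\le\delta$. We take the pairs $(\xi_0,W)$ of the $k$ models to be independent.

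Write $Y^s=(\xi^s,S^s)$ for the solution of the $j$-th model with initial spin $s$. In this subsection $T_\ell$ is the first time that $\Lambda$ reaches $\ell$. It does not depend on $s$. Define
\[
\G_j(s)=\Big\{T_\delta\le\delta,\ \sup_{t\le T_\delta}|(\xi^s_t,R_t)|\le\delta^{1/4}\Big\}.
\]
Since $\Lambda_\delta$ has the law of $|W^n_\delta|$, we have $\PP(T_\delta>\delta)\le\sqrt\delta$. The coefficients are bounded, so $\EE\sup_{t\le T_\delta\wedge\delta}|(\xi^s_t,R_t)|\le C\sqrt\delta$. Hence
\begin{align}
\label{eq:good}
\PP(\G_j(s)^c)\le C\delta^{1/4}\qquad\text{for all }s.
\end{align}
Define a sub-Markov kernel by
\[
\K_jf(s)=\frac1\delta\int_0^\delta\EE\big[f(S^s_{T_\ell});\G_j(s)\big]d\ell
=\EE\Big[\frac1\delta\int_0^{T_\delta}f(S^s_t)d\Lambda_t;\ \G_j(s)\Big].
\]
On $\G_j(s)$ the path stays in the chart up to $T_\delta$, and the chart is disjoint from $\C$. Integrals against local time are unaffected by a time change. So \eqref{eq:girsanov} gives $\K f\ge c_\delta(\K_jf)^2$ for all $0\le f\le1$. By induction, using Jensen's inequality $\K_j(f^r)\ge(\K_jf)^r$ for $r\ge1$,
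\begin{align}
\label{eq:iterate}
\K^kf\ge c_\delta\,(\K_1\cdots\K_kf)^{2^k}.
\end{align}
It remains to prove that $\K_1\cdots\K_kf(s)\ge1/4$.

\emph{Step 2: the spin as a function of the local times.} Let $\mathsf p$ be the nearest point projection of $\RR^k$ onto the closed ball of radius $\eta$ about the origin. In the $j$-th model put
\[
e_j(s,u)=\mathsf p\big(\vec b(Y^s_{T_u})-v_j\big)\,\ind_{\{T_u\le\delta\}},\qquad 0\le u\le\delta .
\]
The map $\mathsf p$ is $1$-Lipschitz, and $t+\Lambda_t\le2\delta$ at $t=T_u\wedge\delta$. Lemma \ref{le:chart}(b), with $\kappa=k$, and optional stopping give
\begin{align}
\label{eq:e}
|e_j|\le\eta,\qquad \|e_j(s,u)-e_j(s',u)\|_k\le C|s-s'| .
\end{align}
Fix $s$ with $|s-y|\le\delta^2$. For $\ell=(\ell_1,\ldots,\ell_k)\in[0,\delta]^k$, set $s_0(\ell)=s$ and
\[
s_j(\ell)=s_{j-1}(\ell)+\ell_jv_j+I_j(\ell),\qquad I_j(\ell)=\int_0^{\ell_j}e_j(s_{j-1}(\ell),u)\,du .
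\]
We always have $|s_j(\ell)-y|\le C\delta$. On $\G_j(s_{j-1}(\ell))$, the $j$-th model with initial spin $s_{j-1}(\ell)$ therefore satisfies $|\vec b(Y_t)-v_j|\le C\delta^{1/4}\le\eta$ for $t\le T_\delta$. On this event neither $\mathsf p$ nor the indicator has any effect, and $s_j(\ell)$ is the spin of that model at time $T_{\ell_j}$. By independence of the models and \eqref{eq:good},
\begin{align}
\label{eq:compare}
\K_1\cdots\K_kf(s)\ge\delta^{-k}\int_{[0,\delta]^k}\EE f(s_k(\ell))\,d\ell-C\delta^{1/4}.
\end{align}

\emph{Step 3: comparison with an affine map.} The pair $(s_{j-1}(\ell),s_{j-1}(\ell'))$ is independent of the $j$-th model. So \eqref{eq:e} and Minkowski's inequality give
\[
\|I_j(\ell)-I_j(\ell')\|_k\le\eta|\ell_j-\ell'_j|+C\delta\,\|s_{j-1}(\ell)-s_{j-1}(\ell')\|_k .
\]
By induction on $j$, we get $\|s_j(\ell)-s_j(\ell')\|_k\le C|\ell-\ell'|$ and $\|I_j(\ell)-I_j(\ell')\|_k\le C\eta|\ell-\ell'|$. Also $|I_j|\le\eta\delta$. Let $V$ be the matrix with columns $v_1,\ldots,v_k$. For $u\in[0,1]^k$,
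\[
s_k(\delta u)=y+\delta V(u+G(u)),\qquad G(u)=(\delta V)^{-1}\Big(s-y+\sum_{j=1}^kI_j(\delta u)\Big),
\]
and the estimates above show that $|G|\le C\eta$ and $\|G(u)-G(u')\|_k\le C\eta|u-u'|$.

Apply Lemma \ref{le:brouwer} below to $\phi(u)=f(y+\delta Vu)$, whose integral over $[0,1]^k$ is at least $1/2$. With \eqref{eq:compare} this gives $\K_1\cdots\K_kf(s)\ge1/2-C\eta$, which exceeds $1/4$ for small $\delta$. In view of \eqref{eq:iterate}, the proposition is proved. \qed

\begin{lemma}
\label{le:brouwer}
Let $I=[0,1]^k$ and $0<\eta\le1/4$. Let $G$ be a jointly measurable random field on $I$, with values in $\RR^k$, such that $|G|\le\eta$ and $\|G(u)-G(u')\|_k\le\eta|u-u'|$. Then, for all $\phi:\RR^k\to[0,1]$,
\[
\EE\int_I\phi(u+G(u))\,du\ge\int_I\phi(u)\,du-C\eta,
\]
where $C$ depends only on $k$.
\end{lemma}
\begin{proof}
The inequality compares two finite measures, so it suffices to treat continuous $\phi$. Extend $G$ to $\RR^k$ by composing with the nearest point projection onto $I$, and mollify it at scale $\e$. The result satisfies the same hypotheses, and at each point it is within $\eta\e$ of $G$ in $L^k(\PP)$. We may therefore assume that $G$ is smooth. Fatou's lemma then gives $\|\partial_iG(u)\|_k\le\eta$.

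For $v\in I'=[\eta,1-\eta]^k$, the map $u\mapsto v-G(u)$ sends $I$ into itself, so it has a fixed point by Brouwer's theorem. Thus the image of $I$ under $u\mapsto u+G(u)$ contains $I'$. By the area formula,
\[
\int_{I'}\phi\le\int_I\phi(u+G(u))\,|\det(I_k+DG(u))|\,du
\le\int_I\phi(u+G(u))\,du+C\int_I\big(|DG|+|DG|^k\big)du .
\]
Take expectations, and note that $I\setminus I'$ has volume at most $2k\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:null}}
\label{se:null}

\emph{Step 1: the model.} Nonsingularity of flows with Lipschitz coefficients is known from the work of Bouleau and Hirsch \cite{BoH}. We give a direct argument for \eqref{eq:model}, using the $L^2$ method familiar from projection theorems \cite[Chapter 9]{Ma}.

Let $l=n-1+k$, which we may assume positive. Fix $R_0=r\ge0$, $t>0$ and a ball $O\subseteq\RR^l$. Write $Y^y$ for the solution started at $y\in\RR^l$, and let $\mu$ be the random image of Lebesgue measure on $O$ under $y\mapsto Y^y_t$. Lemma \ref{le:chart}(b), with $\kappa=-(l+1)$, gives
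\[
\EE\big[e^{-C_\kappa(t+\Lambda_t)};\ |Y^y_t-Y^{y'}_t|\le\e\big]\le\min\Big(1,\frac{\e^{l+1}}{|y-y'|^{l+1}}\Big).
\]
The integral of the right side over $O\times O$ is at most $C\e^l$. By Fatou's lemma, almost surely,
\[
\liminf_{\e\to0}\ \e^{-l}\,(\mu\otimes\mu)\{(v,v'):|v-v'|\le\e\}<\infty .
\]
So the convolutions of $\mu$ with the uniform distributions on $B(0,\e/2)$ are bounded in $L^2$ along a sequence $\e\to0$. Hence $\mu$ is almost surely absolutely continuous.

Let $\N'\subseteq\RR^l\times[0,\infty)$ be Lebesgue null. Since $R_t$ has a density, the section of $\N'$ at height $R_t$ is almost surely null, and then it has $\mu$-measure zero. Thus $\int_O\PP((Y^y_t,R_t)\in\N')\,dy=0$. Integrating over $r$ and $t$, we find that the model spends zero time in $\N'$, almost surely, for almost every starting point.

\emph{Step 2: patching.} Cover $\oD$ by $U_0=D$ and charts $U_1,\ldots,U_J$. For $f\ge0$ define
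\[
G_if(z)=\EE_z\int_0^\infty f(Z_t)\,\ind_{\{X([0,t])\subseteq U_i\}}\,dt .
\]
If $f=0$ almost everywhere, then $G_if=0$ almost everywhere. For $i=0$, this holds because the spin is constant and the killed diffusion has a density. For $i\ge1$, it follows from Step 1 and Lemma \ref{le:chart}(a), since the speed of the time change is bounded above and below.

There are countably many finite sequences $(i_1,\ldots,i_j)$. So, for almost every $z$, all of the quantities
\[
G_{i_1}\cdots G_{i_j}\ind_\N(z)=\EE_z\int_{0=t_0<t_1<\cdots<t_j}\ind_\N(Z_{t_j})\prod_{r=1}^j\ind_{\{X([t_{r-1},t_r])\subseteq U_{i_r}\}}\ dt_1\cdots dt_j
\]
vanish. Given a continuous path and $t>0$, there is a sequence with $j\ge2$ for which the product equals one when $t_j=t$ and $(t_1,\ldots,t_{j-1})$ ranges over a nonempty open set. It follows that $\EE_z\int_0^\infty\ind_\N(Z_t)dt=0$. \qed

\subsection{Proof of Theorem \ref{th:lower}}
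\label{se:lower}

We apply Proposition \ref{pr:spread} to a dual process, in which the spin field and the tangential part of the reflection are reversed. For the analogous duality without spin, see \cite{HW}. Identify $A$ with $\RR^d$. Modify $\vec\tau$ and $\vec b$ outside a neighborhood of $H^*$ so that they are periodic in $s$ with a large period, and regard the spin as a point of the corresponding torus $\TT$. This does not affect SBM on $\oD\times H^*$. If $d=0$, the spin is simply omitted.

\emph{Step 1: duality.} On $\partial D$ we have $w=\vec n\cdot a\vec n$, so the field $\vec\chi=\vec\gamma-a\vec n/w$ is tangent to $\partial D$. Let $\hat Z$ solve \eqref{eq:gen} with the same $\sigma$, with drift $\beta^j=\sum_i\partial_ia_{ij}$, with reflection field $\vec\gamma-2\vec\chi$, and with spin field $-\vec b$. We claim that there is $M$ such that, for $f,\phi\ge0$ on $D\times\TT$,
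\begin{align}
\label{eq:dual}
\int\phi\,P_tf\,dm\ge\int f(z)\,\hat\EE_z\big[e^{-M(t+L_t)}\phi(\hat Z_t)\big]\,m(dz).
\end{align}
It suffices to consider $f,\phi\in C_c^\infty(D\times\TT)$.

Suppose first that $D$ and the coefficients are smooth, and add a term $\e\,dB'$ to both spin equations, as is done for SBM in \cite{Du12}. Put $\A=\frac12\sum a_{ij}\partial_i\partial_j+\frac{\e^2}2\Delta_s$ and $J=(\vec\chi,\vec b)$. The field $J$ is tangent to the closed manifold $\partial D\times\TT$. The functions
\[
u(r,z)=P_rf(z),\qquad v(r,z)=\hat\EE_z\big[e^{-M(r+L_r)}\phi(\hat Z_r)\big]
\]
are the nonnegative smooth solutions of the uniformly parabolic oblique derivative problems \cite[Chapter IV]{LSU}
\begin{align*}
\partial_ru&=\A u, & a\vec n\cdot\nabla_xu&=-w\,J\cdot\nabla u&&\text{on }\partial D\times\TT,\\
\partial_rv&=\A v+\vec\beta\cdot\nabla_xv-Mv, & a\vec n\cdot\nabla_xv&=w\,(J\cdot\nabla v+Mv)&&\text{on }\partial D\times\TT.
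\end{align*}
The formal adjoint of $\A$ is $\A+\vec\beta\cdot\nabla_x+\frac12\dv\vec\beta$. Write $u=u(r,\cdot)$ and $v=v(t-r,\cdot)$. Green's formula, followed by an integration by parts on $\partial D\times\TT$, gives
\begin{align*}
\frac d{dr}\int uv\,dm
&=\int\big(M+\tfrac12\dv\vec\beta\big)uv\,dm+\frac12\int_{\partial D\times\TT}\big[u\,a\vec n\cdot\nabla_xv-v\,a\vec n\cdot\nabla_xu+(\vec\beta\cdot\vec n)uv\big]\\
&=\int\big(M+\tfrac12\dv\vec\beta\big)uv\,dm+\frac12\int_{\partial D\times\TT}\big[Mw+\vec\beta\cdot\vec n-\dv_{\partial D\times\TT}(wJ)\big]uv .
\end{align*}
This is nonnegative for large $M$. Comparing $r=t$ with $r=0$ gives \eqref{eq:dual}.

The choice of $M$ depends only on the ellipticity, on the $C^{1,1}$ norms of $a$ and $\rho$, and on the Lipschitz norms of $\vec\gamma$ and $\vec b$. In the general case, extend and mollify $\rho$, $a$, $\vec\tau$ and $\vec b$, and project the mollified $\vec\tau$ onto the new tangent spaces. The laws depend on $\sigma$ only through $a$, so we may take $\sigma=a^{1/2}$. The norms just listed remain bounded, and the coefficients of both equations converge uniformly. Letting also $\e\to0$, Proposition \ref{pr:exist} and bounded convergence prove \eqref{eq:dual}.

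\emph{Step 2: the dual process charges large sets.} Fix $y\in H^\circ$ and a closed ball $O\subseteq D$. The vectors $-\vec b(x,y)$, $x\in\partial D$, span $\RR^d$. Let $\hat Q_\delta$ be the parallelepiped given by Proposition \ref{pr:spread} for $\hat Z$, with $\delta$ so small that $\hat Q_\delta\subseteq H$.

Let $z=(x,s)$ with $x\in\oD$ and $|s-y|\le\delta^2/2$. By Lemma \ref{le:collar}(a), the event $|\hat S_\theta-y|\le\delta^2$ has probability at least $c$. By Proposition \ref{pr:spread} and Lemma \ref{le:transfer}, there is $t_0$ such that $\hat\PP_z(\hat Z_{t_0}\in\E)\ge c$ for every $\E$ that fills at least half of $O\times\hat Q_\delta$. It\^o's formula for $\rho$ gives $\sup_z\hat\EE_zL_{t_0}<\infty$. Hence there is $c_1>0$ such that, for all these $z$ and $\E$,
\begin{align}
\label{eq:dualhalf}
\hat\EE_z\big[e^{-M(t_0+L_{t_0})};\ \hat Z_{t_0}\in\E\big]\ge c_1 .
\end{align}

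\emph{Step 3: conclusion.} By Theorem \ref{th:main}(a), there is $\e>0$ such that the density of $\pi$ exceeds $2\e$ on at least three quarters of $O\times\hat Q_\delta$. For $z_0\in\oD\times H^*$, let $\phi$ be the density of the absolutely continuous part of $P_t(z_0,\cdot)$. By \eqref{eq:dob}, for all large $t$, uniformly in $z_0$, the set $\{\phi\ge\e\}$ fills at least half of $O\times\hat Q_\delta$. Then \eqref{eq:dual} and \eqref{eq:dualhalf} give, for $f\ge0$,
\[
P_{t+t_0}f(z_0)\ge\int\phi\,P_{t_0}f\,dm\ge\e c_1\int_{D\times B(y,\delta^2/2)}f\,dm .
\]
Finitely many of the balls $B(y,\delta^2/2)$ cover $K$, which proves the bound for $P_t$. Integrating it against $\pi$ gives the bound for the stationary density. \qed

\section{Examples}
\label{se:examples}

\subsection{An unbounded density}

The simulations in \cite{Du12} show mass accumulating near a value that $\vec q$ takes on a set of positive surface measure. A similar effect is known at equilibria of randomly switched flows \cite{BHM}. The next example shows that it can occur inside $H^\circ$. Consequently, absolute continuity in Theorem \ref{th:main} cannot be improved to continuity of the density, or to local integrability of any fixed higher power.

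\begin{proposition}
\label{pr:unbounded}
For every $r>1$ there is an SBM in the unit disc, with $\sigma=I_2$, $p=1$ and smooth coefficients satisfying \textbf{A1}, whose stationary density is not in $L^r_{\mathrm{loc}}(D\times H^\circ)$.
\end{proposition}
\begin{proof}
Let $q:\partial D\to[-1,1]$ be smooth and onto, and let it vanish on an open arc. Take $\vec\tau=0$, $\alpha$ constant and $g=\alpha q$. Then $H=[-1,1]$, and $X$ is normally reflected Brownian motion, whatever the value of $\alpha$.

Fix a closed ball $O\subseteq D$. Consider the event that $X$ meets $\partial D$ only in the arc during $[0,1]$, that $L_1\ge1$, and that $X_1\in O$. By the support theorem, continuity of the Skorokhod map in the disc, and compactness, its probability is at least some $c_0>0$ from every $x\in O$. The constant $c_0$ does not depend on $\alpha$. On this event $|S_1|\le e^{-\alpha}|S_0|$. Stationarity and the Markov property give
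\[
\pi\big(O\times[-e^{-\alpha i},e^{-\alpha i}]\big)\ge c_0^{\,i}\,\pi(O\times H),\qquad i\ge1 .
\]
If the density were in $L^r_{\mathrm{loc}}$, H\"older's inequality would bound the left side by $Ce^{-\alpha i(1-1/r)}$. This is impossible once $\alpha(1-1/r)>\log(1/c_0)$.
\end{proof}

\subsection{Product forms}

Proposition 4.3 of \cite{Du15} rules out a product form when $\sigma=I_n$, \textbf{A1} holds and all the data are smooth. We use the same quadratic test function, but apply it to the boundary measure. This requires none of those assumptions.

\begin{proposition}
\label{pr:product}
The position and the spin are independent under $\pi$ if and only if $\vec g/\alpha$ is constant.
\end{proposition}
\begin{proof}
If $\vec g/\alpha$ is constant, then $H$ is a point and the spin is deterministic under $\pi$.

Conversely, suppose that $\pi=\pi_X\otimes\pi_S$. Define $\nu(\E)=\EE_\pi\int_0^1\ind_\E(Z_t)dL_t$. This measure is finite, by It\^o's formula for $\rho$. It is nonzero, by stationarity and because $L_t\to\infty$. For $\phi\in C^2(\oD)$ and $\psi\in C^1(\RR^p)$, It\^o's formula for $\rho(x)\phi(x)\psi(s)$ gives
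\[
\int\phi(x)\psi(s)\,d\nu=-\int\L(\rho\phi)(x)\,\psi(s)\,d\pi=-\int\L(\rho\phi)\,d\pi_X\int\psi\,d\pi_S .
\]
Hence $\nu=\nu_X\otimes\pi_S$, where $\nu_X$ is the first marginal of $\nu$. Put $\bar s=\int\vec g\,d\nu_X/\int\alpha\,d\nu_X$. Since $\EE_\pi|S_t-\bar s|^2$ is constant in $t$,
\[
0=\int(s-\bar s)\cdot\big(\vec g(x)-\alpha(x)s\big)\,d\nu=-\int\alpha\,d\nu_X\int|s-\bar s|^2\,d\pi_S .
\]
So $\pi_S$ is a point mass. By Theorem \ref{th:main}(a) its support is $H$, and therefore $\vec g/\alpha$ is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968) 607--694.

\bibitem{BH} Y. Bakhtin, T. Hurth, Invariant densities for dynamical systems with random switching, Nonlinearity 25 (2012) 2937--2952.

\bibitem{BHM} Y. Bakhtin, T. Hurth, J.~C. Mattingly, Regularity of invariant densities for 1D systems with random switching, Nonlinearity 28 (2015) 3755--3787.

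\bibitem{Ba} R.~F. Bass, Diffusions and Elliptic Operators, Springer, 1998.

\bibitem{BBCH} R.~F. Bass, K. Burdzy, Z.-Q. Chen, M. Hairer, Stationary distributions for diffusions with inert drift, Probab. Theory Related Fields 146 (2010) 1--47.

\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu, P.-A. Zitt, Qualitative properties of certain piecewise deterministic Markov processes, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015) 1040--1075.

\bibitem{BoH} N. Bouleau, F. Hirsch, Dirichlet Forms and Analysis on Wiener Space, de Gruyter, 1991.

\bibitem{Du15} M.~A. Duarte, Spinning Brownian motion, Stochastic Process. Appl. 125 (2015), doi:10.1016/j.spa.2015.06.005; arXiv:1209.0440.

\bibitem{Du12} M.~A. Duarte, Spinning Brownian motion II, preprint (2012), arXiv:1209.0511.

\bibitem{HW} J.~M. Harrison, R.~J. Williams, Multidimensional reflected Brownian motions having exponential stationary distributions, Ann. Probab. 15 (1987) 115--137.

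\bibitem{IW} N. Ikeda, S. Watanabe, Stochastic Differential Equations and Diffusion Processes, 2nd ed., North-Holland, 1989.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, American Mathematical Society, 1968.

\bibitem{Ma} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.

\bibitem{Pr} P.~E. Protter, Stochastic Integration and Differential Equations, 2nd ed., Springer, 2004.

\bibitem{SV} D.~W. Stroock, S.~R.~S. Varadhan, Diffusion processes with boundary conditions, Comm. Pure Appl. Math. 24 (1971) 147--225.

\end{thebibliography}

\end{document}
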